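\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sP}{\mathsf P}
\newcommand{\CI}{\langle\mathcal{CI}\rangle}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
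\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Rho classes beyond property (KFP)]{Rho classes of unitary representations beyond property (KFP)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha:\Gamma\to U_n$ be a representation of a countable group. Antonini, Azzali and Skandalis lifted $[\alpha]-n$ to a canonical class in $KK^{1,\Gamma}_{\R/\Z}(A,A)$ for $K$-theoretically free and proper $\Gamma$-algebras $A$. A lift can exist only if $[\alpha]-n$ vanishes in $KK^\Gamma_\R(A,A)$.

We prove that this necessary condition already yields a canonical rho class when $n\le 2$, when $\Gamma$ or $\alpha(\Gamma)$ has the Haagerup property, and when $A$ is proper. For arbitrary $\Gamma$, $\alpha$ and $A$, the same holds for the part cut out by the $\gamma$ element of $\alpha(\Gamma)$.

The statement fails in general, in every dimension $n\ge3$. If $\Gamma$ has property (T) and $\alpha(\Gamma)$ is infinite, there is a type I algebra for which lifts exist, together with an equivariant automorphism fixing none of them. The obstruction is a real valued index. It also shows that the class of the group trace of an infinite Kazhdan group is never a $\gamma$ element.
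\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a closed manifold with fundamental group $\Gamma$ and let $\alpha:\Gamma\to U_n$ be a representation. With real coefficients, $K$-theory does not distinguish the flat bundle of $\alpha$ from the trivial bundle of rank $n$. Atiyah, Patodi and Singer \cite{APS} derived from this a secondary class in $K^1(V;\R/\Z)$, which computes rho invariants modulo $\Z$.

Antonini, Azzali and Skandalis described this class by means of ${\rm II}_1$-factors \cite{AAS1}, and then extended it to noncommutative $\Gamma$-algebras \cite{AAS2}. Their $KK$-groups with coefficients fit into a Bockstein sequence
\[
KK^{1,\Gamma}_{\R/\Z}(A,A)\overset{\partial}{\longrightarrow}KK^\Gamma(A,A)\longrightarrow KK^\Gamma_\R(A,A).
\]
Put $x=[\alpha]-n\in KK^\Gamma(\C,\C)$ and $x_A=1_A\otimes x$. By a \emph{lift} of $x_A$ we mean a preimage under $\partial$. Lifts exist exactly when $x_A$ vanishes in $KK^\Gamma_\R(A,A)$; we then call $A$ \emph{admissible}.

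The main theorem of \cite{AAS2} singles out a lift $\rho^A_\alpha$, natural with respect to $KK^\Gamma$-morphisms, when $A$ has property (KFP). This property asks that the class $[{\bf tr}]$ of the group trace act as the unit on $A$. It does not involve $\alpha$, and it is much stronger than admissibility. One would like to remove it:
\begin{equation}\label{question}\tag{$*$}
\textit{the admissible $\Gamma$-algebras carry a natural family of lifts $\rho^A_\alpha$.}
\end{equation}
In this paper we prove \eqref{question} for large classes of pairs $(\Gamma,\alpha)$ and disprove it in general.

\medskip
On the positive side, we call $A$ \emph{$\alpha$-free} if the trace $1_{\ker\alpha}$ of $\Gamma$ acts as the unit on $A$. Property (KFP) implies $\alpha$-freeness, which implies admissibility. Theorem \ref{thm:rho} extends the rho class to all $\alpha$-free algebras. The linear group $\alpha(\Gamma)$ has a $\gamma$ element; let $\gamma_\alpha$ be its pull back to $\Gamma$. We show that admissibility and $\alpha$-freeness agree on the image of $\gamma_\alpha$ (Theorem \ref{thm:gamma}). This has the following consequences.
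\begin{itemize}
\item For \emph{all} $\Gamma$, $\alpha$ and $A$, the class $\gamma_\alpha x_A$ has a canonical natural lift as soon as it has a lift.
\item Statement \eqref{question} holds if $n\le2$, and if $\Gamma$ or $\alpha(\Gamma)$ has the Haagerup property.
\item For every $\Gamma$, each admissible proper algebra has a canonical rho class.
\end{itemize}

\medskip
On the negative side, assume that $\Gamma$ has a Kazhdan subgroup with infinite image under $\alpha$. Theorem \ref{thm:nogo} produces an admissible type I algebra and an equivariant automorphism of it which moves every lift. No construction invariant under isomorphisms can therefore select a lift for this algebra. Together the two results give complete answers in three situations (Corollary \ref{cor:final}).
\begin{itemize}
\item Statement \eqref{question} holds for all $n$-dimensional representations of all groups if and only if $n\le2$.
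\item For a Kazhdan group, it holds if and only if $\alpha(\Gamma)$ is finite.
\item For an irreducible lattice in a product of noncompact simple Lie groups, it holds if and only if $\alpha(\Gamma)$ is finite or no factor has property (T).
\end{itemize}
We do not decide \eqref{question} for every pair $(\Gamma,\alpha)$. The pairs left over are those for which $\gamma_\alpha$ is not known to be $1$ and the rigidity condition of Definition \ref{def:rigid} is not known to hold.

\medskip
The closest earlier results are in \cite[\S\S3.4--3.5]{AAS2}. There the $\gamma$ part of the rho class is constructed when $\alpha(\Gamma)$ is torsion free, or when $\Gamma$ has a $\gamma$ element and $A$ satisfies a freeness assumption. From that paper we borrow the absorbing unitary, the gluing of bimodules, and the idea of passing to $\alpha(\Gamma)$ through \cite{GHW}. We need no assumption on torsion and no $\gamma$ element for $\Gamma$. The latter is a real restriction, since the reduced assembly map need not be injective \cite{OAI}.

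Later work on $KK_\R$ concerns the assembly map localised by $[{\bf tr}]$ \cite{AAS3,WWZZ} and unbounded traces \cite{AAS4}. As far as we know it leaves the hypothesis of the rho construction unchanged. Our reduction to finite subgroups uses the method of Meyer and Nest \cite{MN}, and is close in spirit to \cite[\S5]{AAS3}. Property (T) as an obstruction in $KK$-theory goes back to \cite{Cu,Sk}, and its use in finite von Neumann algebras to \cite{CJ}. We have not found the index of Proposition \ref{prop:index} in the literature.

\medskip
The text is organised as follows.
\begin{itemize}
\item Section 1 fixes notation and proves a localisation lemma.
\item Section 2 builds the rho class of an $\alpha$-free algebra.
\item Section 3 shows when admissible algebras are $\alpha$-free.
\item Section 4 constructs the index and the counterexamples.
\end{itemize}

\section{$K$-theoretic preliminaries}

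\subsection{Conventions}

\begin{itemize}
\item Discrete groups are countable, and $\otimes$ is the minimal tensor product. We write $SA=C_0((0,1),A)$. Kasparov products are written as compositions.
\item $\Gamma$-algebras are separable, except for coefficient algebras made from von Neumann algebras. For these, $KK^\Gamma(A,B)$ is the inductive limit over the separable invariant subalgebras of $B$ \cite[Lemma 2.1]{AAS3}.
\item A \emph{factor} is a ${\rm II}_1$-factor with separable predual. Embeddings of tracial von Neumann algebras are unital and trace preserving.
\item For $\pi:\Gamma\to U(N)$, we denote by $N_\pi$ the algebra $N$ with the action $\Ad\pi$. We denote by $P_\pi$ the Hilbert $N$-module $N$ on which $\Gamma$ acts by left multiplication. It is an equivariant Morita equivalence between $N_\pi$ and $N$ with the trivial action.
\item $V_\alpha$ and $V_n$ are $\C^n$ with the action $\alpha$ and the trivial action.
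\end{itemize}

We use two facts about tracial von Neumann algebras with separable predual. They follow from amalgamated free products and HNN extensions; see \cite[\S3]{FV} and \cite[\S1.3]{AAS2}.
\begin{enumerate}
\item[(F1)] Countably many such algebras with a common subalgebra embed, compatibly on that subalgebra, in one factor.
\item[(F2)] Two embeddings of such an algebra in a factor become unitarily conjugate in a larger factor.
\end{enumerate}

For a unital $\Gamma$-algebra $N$ put
\[
Z_N=\{f\in C([0,1],N);\ f(0)\in\C1\},\qquad C_N=\{f\in Z_N;\ f(1)=0\}.
\]
By definition \cite[Definition 1.12]{AAS2},
\[
KK^\Gamma_\R(A,B)=\varinjlim_M KK^\Gamma(A,B\otimes M),\qquad
KK^{1,\Gamma}_{\R/\Z}(A,B)=\varinjlim_M KK^\Gamma(A,B\otimes C_M),
\]
where $M$ runs over factors with trivial action. The map $\partial$ is evaluation at $0$. These functors take exact triangles of $KK^\Gamma$ to long exact sequences.

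The ring $\cR_\Gamma=KK^\Gamma_\R(\C,\C)$ is a commutative real algebra. It acts on all the groups $KK^\Gamma_\R(A,B)$, and the Kasparov product is bilinear for this action \cite[\S2]{AAS3}. The class of $P_\pi$ in $\cR_\Gamma$ depends only on the trace $\tr\circ\pi$. The product of two such classes corresponds to the pointwise product of the traces.

\subsection{Gluing}\label{sec:glue}

Let $E,E'$ be equivariant Kasparov $(A,B\otimes Z_N)$-bimodules; we omit the operators from the notation. Write $E_t$ for the fibre at $t$, so that $E_0$ is an $(A,B)$-bimodule. Let $w:E'_1\to E_1$ be a unitary equivalence.

Gluing $E$ to $E'$ along $w$ gives a bimodule over the double cylinder $B\otimes\{f\in Z_N;\ f(1)\in\C1\}$. This algebra is a split extension of $B$ by $B\otimes C_N$. We denote the component of the glued class in $KK^\Gamma(A,B\otimes C_N)$ by $\langle E,E';w\rangle$. It is natural in $N$, additive under direct sums and invariant under homotopies of the triple, and
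\begin{equation}\label{eq:bd}
\partial\langle E,E';w\rangle=[E_0]-[E'_0].
\end{equation}
See \cite[Remark 1.11 and Proposition 2.6]{AAS2}.

\subsection{Reduction to finite subgroups}\label{sec:MN}

Let $\CI$ be the localising subcategory of $KK^\Gamma$ generated by the algebras induced from finite subgroups. We recall the following from \cite[\S\S4, 7, 8]{MN}.

The category $\CI$ contains the proper algebras. There is a Dirac morphism $D\in KK^\Gamma(\sP,\C)$, with $\sP\in\CI$, which is invertible over every finite subgroup. For $A\in\CI$ it gives an equivalence $\sP\otimes A\simeq A$. A dual Dirac morphism is an element $\eta\in KK^\Gamma(\C,\sP)$ with $\eta\circ D=1_\sP$. When it exists, $\gamma=D\circ\eta$ is an idempotent restricting to $1$ on finite subgroups. If $\Gamma$ has the Haagerup property, then $\gamma=1$ and every $\Gamma$-algebra belongs to $\CI$ \cite{HK}.

\begin{lem}\label{lem:loc}
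Let $w\in\cR_\Gamma$ and let $A$ be a $\Gamma$-algebra. Assume that $1_A\otimes w$ is invertible in $KK^F_\R(A,A)$ for every finite subgroup $F$. Then $w$ acts bijectively on $KK^{*,\Gamma}_\R(P\otimes A,B)$ for all $P\in\CI$ and all $B$.
\end{lem}

\begin{proof}
Consider the class of algebras $P$ for which the conclusion holds. It contains $\Ind_F^\Gamma P_0$, because
\[
KK^{*,\Gamma}_\R((\Ind_F^\Gamma P_0)\otimes A,B)\cong KK^{*,F}_\R(P_0\otimes A,B),
\]
compatibly with the restriction $\cR_\Gamma\to\cR_F$. It is a triangulated subcategory by the five lemma.

By (F1), the limit over factors commutes with countable products. Hence $KK^\Gamma_\R(\,\cdot\,,B)$ turns countable direct sums into products, and our class is stable under countable direct sums.
\end{proof}

\section{$\alpha$-free algebras and their $\rho$ class}

Fix $\alpha:\Gamma\to U_n$, and give $\Lambda=\alpha(\Gamma)$ the discrete topology.

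\subsection{The idempotent of a representation}

The characteristic function $1_{\ker\alpha}$ is the pull back of the group trace of $\Lambda$. Its class $e_\alpha\in\cR_\Gamma$ is an idempotent, and multiplying traces gives
\[
x\,e_\alpha=0,\qquad [{\bf tr}]\,e_\alpha=[{\bf tr}].
\]

\begin{dfn}
A $\Gamma$-algebra $A$ is \emph{$\alpha$-free} if $1_A\otimes e_\alpha$ is the unit of $KK^\Gamma_\R(A,A)$.
\end{dfn}

The two relations above show that $\alpha$-free algebras are admissible, and that algebras with property (KFP) are $\alpha$-free.

\subsection{A universal class}

A \emph{regular pair} $(N,\lambda)$ is a factor $N$ with a representation $\lambda:\Gamma\to U(N)$ such that $\tr\circ\lambda=1_{\ker\alpha}$. Morphisms of regular pairs are embeddings which respect $\lambda$.

The algebra $\lambda(\Gamma)''$ is the group von Neumann algebra of $\Lambda$. So, by (F1), any two regular pairs map to a third. By (F2), two parallel morphisms become conjugate in a larger pair. The conjugating unitary commutes with $\lambda(\Gamma)$, and the unitary group of a von Neumann algebra is norm connected. The two morphisms thus become equivariantly homotopic. Consequently, as in \cite[Construction 1.5]{AAS2}, inductive limits of homotopy functors over regular pairs exist and preserve exactness. We put
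\[
H_\alpha(A,B)=\varinjlim_{(N,\lambda)}KK^\Gamma(A,B\otimes C_{N_\lambda}).
\]

If $M$ is a factor with trivial action, the inclusion $M\to(N\vt M)_{\lambda\otimes1}$ is equivariant. These inclusions define a map
\[
\Phi:KK^{1,\Gamma}_{\R/\Z}(A,B)\longrightarrow H_\alpha(A,B).
\]
It does not depend on $(N,\lambda)$, and it commutes with $\partial$ and with Kasparov products on both sides.

\begin{lem}\label{lem:Phi}
If $A$ is $\alpha$-free, then $\Phi$ is bijective for every $B$.
\end{lem}

\begin{proof}
The bimodules $P_\lambda$ are compatible with morphisms of regular pairs. They give the first of the two maps
\[
\varinjlim_{(N,\lambda)}KK^{*,\Gamma}(A,B\otimes N_\lambda)\overset{\sim}{\longrightarrow}\varinjlim_{(N,\lambda)}KK^{*,\Gamma}(A,B\otimes N)\longrightarrow KK^{*,\Gamma}_\R(A,B).
\]
The second map is surjective because every factor $M$ embeds in $N\vt M$. It is injective because $(N',\lambda)$ is a regular pair for every factor $N'\supset N$.

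Under this identification, the map induced by $M\to(N\vt M)_{\lambda\otimes1}$ is the exterior product with $P_\lambda$, that is, multiplication by $e_\alpha$. So $\Phi$ is part of a morphism between the two mapping cone sequences which is the identity on $KK^{*,\Gamma}(A,B)$ and is $e_\alpha$ on $KK^{*,\Gamma}_\R(A,B)$. For $\alpha$-free $A$ the latter map is also the identity, and the five lemma applies.
\end{proof}

Take a factor $N$ containing $L^\infty(U_n)\rtimes\Lambda$, where $\Lambda$ acts by left translation. The identity function of $U_n$ is a unitary $u\in M_n(\C)\otimes N$ satisfying
\begin{equation}\label{eq:abs}
(\alpha_g\otimes\lambda_g)\,u=u\,(1\otimes\lambda_g)\qquad(g\in\Gamma);
\end{equation}
this is \cite[Lemma 2.5]{AAS2}. Equivalently, $u$ is an equivariant unitary $V_n\otimes N_\lambda\to V_\alpha\otimes N_\lambda$. Define
\[
r_\alpha=\langle V_\alpha\otimes Z_{N_\lambda},\,V_n\otimes Z_{N_\lambda};\,u\rangle\in H_\alpha(\C,\C).
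\]
Two unitary solutions of \eqref{eq:abs} differ by a unitary of the commutant of $1\otimes\lambda(\Gamma)$, so they are homotopic. Hence $r_\alpha$ depends only on $\alpha$. By \eqref{eq:bd}, $\partial r_\alpha=x$.

\subsection{Construction of $\rho^A_\alpha$}

\begin{dfn}
For an $\alpha$-free algebra $A$, we set
\[
\rho^A_\alpha=\Phi^{-1}(1_A\otimes r_\alpha)\in KK^{1,\Gamma}_{\R/\Z}(A,A).
\]
\end{dfn}

\begin{theorem}\label{thm:rho}
Let $A$ and $B$ be $\alpha$-free.
\begin{enumerate}
\item We have $\partial\rho_\alpha^A=x_A$.
\item For every $z\in KK^\Gamma(A,B)$, we have $z\circ\rho^A_\alpha=\rho^B_\alpha\circ z$.
\item Let $\pi:\Gamma\to U(M)$ be a representation in a factor, and let $v\in M_n(\C)\otimes M$ be a unitary with $(\alpha_g\otimes\pi_g)v=v(1\otimes\pi_g)$. Let $E$ be an equivariant Kasparov $(A,A\otimes Z_M)$-bimodule with $E_0=(A,0)$ and $E_1=(A\otimes P_\pi,0)$. Then $\rho^A_\alpha$ is the image of $\langle E\otimes V_\alpha,E\otimes V_n;v\rangle$.

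In particular, if $A$ has property (KFP), then $\rho^A_\alpha$ is the class of \cite[Definition 2.8]{AAS2}.
\item If $A$ is also $\beta$-free, then it is $(\alpha\oplus\beta)$-free and $\rho^A_{\alpha\oplus\beta}=\rho^A_\alpha+\rho^A_\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item This follows from $\partial\circ\Phi=\partial$.

\item The map $\Phi$ sends both sides to the exterior product $z\otimes r_\alpha$, and it is injective by Lemma \ref{lem:Phi}.

\item Choose $(N,\lambda)$ and $u$ as in \eqref{eq:abs}, and put $N'=(N\vt M)_{\lambda\otimes1}$. Denote by a prime the extension of scalars from $M$ to $N'$. The image under $\Phi$ of the class in the statement is $\langle E'\otimes V_\alpha,E'\otimes V_n;v\rangle$.

As $N$ and $M$ commute, both $u$ and $v$ solve the equation
\[
(\alpha_g\otimes\lambda_g\otimes\pi_g)\,w=w\,(1\otimes\lambda_g\otimes\pi_g)\qquad(g\in\Gamma)
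\]
in $M_n(\C)\otimes N'$. The unitary solutions form a connected set, so we may replace $v$ by $u$.

Let $h_s:Z_M\to Z_M$ be given by $(h_sf)(t)=f(st)$, and put $E^s=(h_s)_*E$. The fibre of $(E^s)'$ at $1$ is $E_s\otimes_MN'$. The algebra $N_\lambda$ acts equivariantly on it by left multiplication in $N'$. This action commutes with $A$ and with the operator of the bimodule. Therefore $u$ is a gluing unitary for all $s$ simultaneously, and the triples $((E^s)'\otimes V_\alpha,(E^s)'\otimes V_n;u)$ form a homotopy. Since $E^1=E$ and $E^0=(A\otimes Z_M,0)$, our class equals $1_A\otimes r_\alpha$.

The definition in \cite{AAS2} is the case $\tr\circ\pi={\bf tr}$ of this formula.

\item We have $e_{\alpha\oplus\beta}=e_\alpha e_\beta$, which proves the first claim. Let $\beta$ have dimension $m$. Take a regular pair $(M,\pi)$ for $\alpha\oplus\beta$ containing $L^\infty(U_n\times U_m)\rtimes(\alpha\oplus\beta)(\Gamma)$. It contains absorbing unitaries $v_\alpha$ and $v_\beta$. After enlarging $M$, a bimodule $E$ as in (3) exists, because $A$ is $(\alpha\oplus\beta)$-free. Apply (3) to $v_\alpha$, $v_\beta$ and $v_\alpha\oplus v_\beta$.\qedhere
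\end{enumerate}
\end{proof}

\section{When admissibility is sufficient}

\subsection{The $\gamma$ part}

The countable linear group $\Lambda$ embeds coarsely in a Hilbert space \cite{GHW}. It therefore has a dual Dirac morphism \cite{Tu,EM}. In this subsection $\sP$, $D$ and $\eta$ are those of $\Lambda$. We also view them as $\Gamma$-equivariant through $\alpha$, and put $\gamma_\alpha=D\circ\eta\in KK^\Gamma(\C,\C)$.

\begin{theorem}\label{thm:gamma}
Let $\Gamma$ and $\alpha$ be arbitrary.
\begin{enumerate}
\item There is $v\in\cR_\Gamma$ such that $\gamma_\alpha(1-e_\alpha)=v\,x$.
\item If $\gamma_\alpha$ acts as the unit in $KK^\Gamma_\R(A,A)$, then $A$ is admissible if and only if it is $\alpha$-free.
\item If $\gamma_\alpha x_A$ has a lift, then $\sP\otimes A$ is $\alpha$-free, and
\[
\widetilde\rho^{\,A}_\alpha=(D\otimes1_A)\circ\rho_\alpha^{\sP\otimes A}\circ(\eta\otimes1_A)
\]
is a lift of $\gamma_\alpha x_A$. These lifts are natural with respect to $KK^\Gamma$-morphisms, and $\widetilde\rho^{\,A}_\alpha=\gamma_\alpha\rho^A_\alpha$ if $A$ is $\alpha$-free.
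\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item All the classes involved are pulled back from $\Lambda$, so we may assume $\Gamma=\Lambda$. Put $w=x-e_\alpha$, and let $F\subset\Lambda$ be a finite subgroup. The restriction of $w$ to $F$ is the image of
\[
[\alpha|_F]-n-|F|^{-1}[\ell^2F]\in R(F)\otimes\R .
\]
The character of this element is $-1$ at the unit. At $g\ne1$ it is $\Tr(\alpha_g)-n$, which is not zero, since $\alpha_g$ is a unitary different from $1$. The element is thus not a zero divisor in the finite dimensional algebra $R(F)\otimes\R$, so it is invertible.

By Lemma \ref{lem:loc}, $w$ acts bijectively on $KK^\Lambda_\R(\sP,\C)$. Write $D=wD'$ and put $v=D'\circ\eta$. Then $\gamma_\alpha=wv$. Since $w(1-e_\alpha)=x$, the result follows on multiplying by $1-e_\alpha$.

\item If $x$ acts as zero on $A$, so does $\gamma_\alpha(1-e_\alpha)$, by (1). The converse was noted in Section 2.

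\item Since $\eta\circ D=1_\sP$, the element $\gamma_\alpha$ acts as the unit on $\sP\otimes A$, and
\[
x_{\sP\otimes A}=(\eta\otimes1_A)\circ\gamma_\alpha x_A\circ(D\otimes1_A).
\]
This class vanishes with real coefficients, so $\sP\otimes A$ is $\alpha$-free by (2). The remaining claims follow from Theorem \ref{thm:rho}(1) and (2), the latter applied to $1_\sP\otimes z$ and to $D\otimes1_A$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
If $\Lambda$ is torsion free, Lemma \ref{lem:loc} applied to $e_\alpha$ gives $\gamma_\alpha(1-e_\alpha)=0$. The hypothesis of (3) then holds for every $A$. This is the case treated in \cite[\S3.5]{AAS2}.
\end{rem}

\subsection{If $\alpha(\Gamma)$ has the Haagerup property}

\begin{cor}\label{cor:haag}
Let $\Gamma$ be arbitrary. If $\alpha(\Gamma)$ has the Haagerup property, and in particular if $n\le2$, then every admissible $\Gamma$-algebra is $\alpha$-free. Hence \eqref{question} holds.
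\end{cor}

\begin{proof}
We have $\gamma_\alpha=1$ by \cite{HK}, so Theorems \ref{thm:gamma}(2) and \ref{thm:rho} apply. Every countable subgroup of $GL_2(\C)$ has the Haagerup property by \cite{GHW}.
\end{proof}

\subsection{If $A$ is proper}

\begin{cor}\label{cor:proper}
Let $A$ be a proper $\Gamma$-algebra, or more generally an object of $\CI$. The following are equivalent:
\begin{enumerate}
\item $A$ is admissible;
\item $A$ is admissible for the restriction of $\alpha$ to each finite subgroup;
\item $A$ is $\alpha$-free.
\end{enumerate}
In particular, \eqref{question} holds for every representation of a group with the Haagerup property.
\end{cor}

\begin{proof}
Only (2)$\Rightarrow$(3) needs an argument. Let $F\subset\Gamma$ be finite. The restriction of $e_\alpha$ to $F$ is $e_{\alpha|F}$, so $1_A\otimes e_\alpha$ is the unit of $KK^F_\R(A,A)$ by Corollary \ref{cor:haag}. Apply Lemma \ref{lem:loc}, taking for $P$ the source of the Dirac morphism of $\Gamma$. Since $P\otimes A\simeq A$, the idempotent $e_\alpha$ acts bijectively on $KK^\Gamma_\R(A,A)$. It thus acts as the identity.
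\end{proof}

\section{Obstructions from property (T)}

\subsection{An index on invariant vectors}\label{sec:index}

Fix a countable group $H$ with property (T), an ergodic measure preserving action of $H$ on a standard probability space $(X,\mu)$, and a measurable cocycle $c:H\times X\to\Gamma$. The main case is $H=\Gamma$ with $X$ a point; general cocycles are needed only for lattices.

Let $B$ be a von Neumann algebra with a faithful normal tracial state, on which $\Gamma$ acts preserving the trace. Represent a class in $KK^\Gamma(\C,B)$ by a graded equivariant Hilbert $B$-module $E$ and an odd operator $F=F^*$, with $F^2-1$ and all $g(F)-F$ in $\cK(E)$. Put
\[
\widetilde B=L^\infty(X)\vt B,\qquad \cH=L^2\big(X;E\otimes_BL^2(B)\big).
\]
The group $H$ acts on both, by the formula $(U_h\zeta)(h\omega)=c(h,\omega)\zeta(\omega)$ for $\omega\in X$. Let $P$ be the projection onto the space $\cH^H$ of invariant vectors. This space is a right module over the fixed point algebra $Q=\widetilde B^H$.

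The commutant $\End_Q(\cH^H)$ carries a canonical semifinite trace $\Tr$. To compute it, choose vectors $\zeta_j$ generating $\cH^H$ such that $\langle\zeta_j,\zeta_k\rangle_Q=\delta_{jk}q_j$, where the $q_j$ are projections. Then $\Tr T=\sum_j(\zeta_j|T\zeta_j)$ for $T\ge0$.

Let $\cJ$ be the norm closed ideal generated by the projections of finite trace. An operator $T$ which is invertible modulo $\cJ$ has an index $\Tr(\ker T)-\Tr(\ker T^*)\in\R$. The index is additive under direct sums and constant along norm continuous paths \cite{Br,BCP}.

\begin{prop}\label{prop:index}
The operator $F_P=PFP$ on $\cH^H$ satisfies $F_P^2-1\in\cJ$. The index of its component from the even to the odd part defines a homomorphism
\[
\ind_B:KK^\Gamma(\C,B)\longrightarrow\R .
\]
The module $B$, with $F=0$, has index $1$.
\end{prop}

\begin{proof}
\emph{Step 1: $PTP\in\cJ$ for $T\in\cK(E)$.} The $L^1(\widetilde B)$-valued inner product of $\zeta_j$ and $\zeta_k$ is $H$-invariant. It therefore lies in $L^1(Q)$ and equals $\delta_{jk}q_j$. So the maps $L_j:L^2(\widetilde B)\to\cH$, $b\mapsto\zeta_jb$, are partial isometries with orthogonal ranges.

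For $\xi\in E$, the map $L_\xi:b\mapsto\xi\otimes b$ is bounded, and the rank one operator $\theta_{\xi,\xi}$ acts on $\cH$ as $L_\xi L_\xi^*$. The operators $L_\xi^*L_j$ are right $\widetilde B$-linear, so they belong to $\widetilde B$. By the trace property,
\[
\Tr(P\theta_{\xi,\xi}P)=\sum_j\|L_\xi^*L_j\|_2^2=\sum_j\|L_j^*L_\xi\|_2^2\le\tr\langle\xi,\xi\rangle<\infty .
\]
The operators $\theta_{\xi,\xi}$ span a dense subspace of $\cK(E)$, and the claim follows.

\emph{Step 2: $PTP\in\cJ$ for a bounded measurable field $T:X\to\cK(E)_+$ with countably many values.} Let $T_k$ be the values, taken on the sets $X_k$. We have $0\le P1_{X_k}T_kP\le PT_kP$, so these operators are in $\cJ$. For $\zeta\in\cH^H$, the function $\|\zeta(\cdot)\|$ is invariant, hence constant by ergodicity. Thus $\|P1_YTP\|\le\mu(Y)\|T\|$ for measurable $Y\subset X$. The series $PTP=\sum_kP1_{X_k}T_kP$ therefore converges in norm.

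\emph{Step 3: $F_P^2-1\in\cJ$.} By property (T), there are a finite set $\Sigma\subset H$ and $\kappa>0$ with
\[
\kappa\|(1-P)\zeta\|^2\le\sum_{h\in\Sigma}\|U_h\zeta-\zeta\|^2\qquad(\zeta\in\cH).
\]
The operator $T_h=U_hFU_h^*-F$ is a bounded field taking its values among the compact operators $g(F)-F$. For $\zeta\in\cH^H$ we have $U_hF\zeta-F\zeta=T_h\zeta$. Hence
\[
0\le\kappa\,PF(1-P)FP\le\sum_{h\in\Sigma}PT_h^*T_hP,
\]
and the right hand side is in $\cJ$ by Step 2. It follows that
\[
F_P^2-1=P(F^2-1)P-PF(1-P)FP\in\cJ .
\]

\emph{Step 4: invariance.} The equivalence relation defining $KK^\Gamma$ is generated by unitary equivalence, operator homotopy and addition of degenerate cycles \cite[Remarque 5.11(2)]{BS}. We apply this to the separable unital invariant subalgebras of $B$. An operator homotopy gives a norm continuous path of operators $F_P$. For a degenerate cycle, $F$ is a unitary commuting with $P$, so the index is zero. Thus $\ind_B$ is well defined, and it is clearly additive.

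Finally, for $E=B$ we have $\cH^H=L^2(Q)$, which has dimension $1$.
\end{proof}

\subsection{Integrality}

\begin{dfn}\label{def:rigid}
The pair $(\Gamma,\alpha)$ is \emph{rigid} if there are a subgroup $\Gamma_0\subset\Gamma$ and a cocycle $c:H\times X\to\Gamma_0$, as in Section \ref{sec:index}, such that
\begin{itemize}
\item the closure $G$ of $\alpha(\Gamma_0)$ in $U_n$ is infinite;
\item the action $h(\omega,s)=(h\omega,\alpha(c(h,\omega))s)$ of $H$ on $X\times G$ is ergodic.
\end{itemize}
\end{dfn}

If $\Gamma_0$ is a Kazhdan subgroup with infinite image, these conditions hold with $H=\Gamma_0$ and $X$ a point.

In the next lemma we assume that $(\Gamma,\alpha)$ is rigid with $\Gamma_0=\Gamma$. Let $\Gamma$ act on $C(G)$ by left translation, and let $j\in KK^\Gamma(\C,C(G))$ be the class of the unit. For a factor $N$, the index over $L^\infty(G)\vt N$ gives a homomorphism
\[
d_N:KK^\Gamma(\C,C(G)\otimes N)\longrightarrow\R .
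\]
By ergodicity, the fixed point algebra $Q$ is here equal to $N$.

\begin{lem}\label{lem:int}
\begin{enumerate}
\item The map $d_N$ takes integer values on the image of $KK^\Gamma(\C,C(G))$, and the value $1$ on the image of $j$.
\item If $k\in KK^\Gamma(\C,N)$ satisfies $xk=0$, then $d_N(j\otimes k)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
\item For $B=L^\infty(G)$ we have $Q=\C$, so $\ind_B$ is an ordinary Fredholm index. Extending scalars to $B\vt N$ replaces $(\cH^H,F_P)$ by $(\cH^H\otimes L^2(N),F_P\otimes1)$, which has the same index over $N$.

\item Let $(E,F)$ represent $k$. The Hilbert space attached to $j\otimes k$ is
\[
\cH=L^2\big(X;L^2(G)\otimes(E\otimes_NL^2(N))\big).
\]
The right translations $R_s$, $s\in G$, commute with $H$, $N$ and $F$. They thus act on the even and odd parts $K^\pm$ of $\ker F_P$, which have finite dimension over $N$. Put
\[
f(s)=\Tr(R_s|K^+)-\Tr(R_s|K^-).
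\]
This is a continuous class function on $G$, and $f(1)=d_N(j\otimes k)$.

The Peter--Weyl decomposition $L^2(G)=\bigoplus_\sigma V_\sigma\otimes\overline{V_\sigma}$ gives $\cH^H=\bigoplus_\sigma\cH^H_\sigma\otimes\overline{V_\sigma}$. Here $\cH_\sigma$ is the Hilbert space attached to the cycle $(V_\sigma\otimes E,1\otimes F)$ over $N$. The operator $F_P$ respects this decomposition. Therefore $f=\sum_\sigma\ind_N([\sigma]k)\,\overline{\chi_\sigma}$, and the series converges uniformly because $K^\pm$ have finite dimension. It follows that
\[
\int_Gf\chi_\sigma=\ind_N([\sigma]k)
\]
for every finite dimensional representation $\sigma$ of $G$.

Let $\chi$ be the character of the inclusion $G\subset U_n$. For all $\sigma$ we obtain
\[
\int_Gf\,(\chi-n)\,\chi_\sigma=\ind_N([\sigma]xk)=0 .
\]
So $f\,(\chi-n)=0$, and $f$ vanishes on $G\setminus\{1\}$. An infinite compact group has no isolated point, whence $f(1)=0$.\qedhere
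\end{enumerate}
\end{proof}

\subsection{An algebra without a canonical lift}

Let $U_n$ act on $W=V\oplus V\oplus V_n\oplus V_n$, where $V$ is the standard representation. Let $p_0$ be the projection onto $V\oplus V$, and $p_1=1-p_0$. Consider the torus algebra
\[
T=\{(z,\xi)\in\C\times C([0,1],\End W);\ \xi(0)=zp_0,\ \xi(1)=zp_1\}.
\]
Let $q:T\to\C$ be the first projection. Let $\iota:S\C\to T$ be given by $\iota(\xi)=(0,\xi p')$, for a fixed rank one projection $p'\le p_1$. We put
\[
A=ST,\qquad B=T,\qquad f=\iota\circ Sq:A\longrightarrow B .
\]
These are $U_n$-equivariant, hence $\Gamma$-equivariant through $\alpha$.

The extension $0\to S\End W\to T\to\C\to0$ has an equivariant completely positive section, and $\iota$ is a $KK^{U_n}$-equivalence onto its ideal. The connecting class is $[p_0]-[p_1]$, that is, $y=2x$ (compare \cite[Proposition 1.2]{AAS2}). By Bott periodicity we obtain, in $KK^{U_n}$ and hence in $KK^\Gamma$, an exact triangle
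\begin{equation}\label{eq:tri}
\C\overset{y}{\longrightarrow}\C\overset{i}{\longrightarrow}A\overset{p}{\longrightarrow}\C[1],
\end{equation}
where $[1]$ is the translation functor. Moreover $B\simeq A[1]$, and $f$ corresponds to $\pm\,i[1]\circ p$. The sign will play no role.

\begin{prop}\label{prop:f}
\begin{enumerate}
\item We have $2x_A=0$ and $2x_B=0$. In particular, $A$ and $B$ are admissible.
\item If $(\Gamma,\alpha)$ is rigid, there are no lifts $\rho^A$ of $x_A$ and $\rho^B$ of $x_B$ with $f\circ\rho^A=\rho^B\circ f$.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item We compute in $KK^{U_n}$. The element $y$ is nonzero in the integral domain $R(U_n)$, and $KK^{1,U_n}(\C,\C)=0$. By \eqref{eq:tri},
\[
KK^{U_n}(\C,A)=R(U_n)/(y),\qquad KK^{1,U_n}(\C,A)=0 .
\]
So $i^*:KK^{U_n}(A,A)\to KK^{U_n}(\C,A)$ is injective, and $y$ annihilates $KK^{U_n}(A,A)$. The same holds for $B\simeq A[1]$.

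\item Assume that such lifts exist. By restriction, we may suppose $\Gamma=\Gamma_0$. The class $\varphi=\rho^A\circ i\in KK^{1,\Gamma}_{\R/\Z}(\C,A)$ satisfies
\[
\partial\varphi=x\,i,\qquad f\circ\varphi=\rho^B\circ f\circ i=0 .
\]

Let $i':\C\to K$ be the map to a cone of $y^2$. The octahedral axiom gives an exact triangle
\[
A\overset{a}{\longrightarrow}K\overset{b}{\longrightarrow}A\xrightarrow{\ i[1]\circ p\ }A[1],\qquad\text{with}\quad a\circ i=y\,i',\quad b\circ i'=i .
\]
We use its exact sequences with $\R/\Z$, integer and real coefficients in turn.

Since $f\circ\varphi=0$, there is $\psi\in KK^{1,\Gamma}_{\R/\Z}(\C,K)$ with $b\circ\psi=\varphi$. Then $b\circ(x\,i'-\partial\psi)=0$. Hence there is an \emph{integral} class $w\in KK^\Gamma(\C,A)$ such that
\[
a\circ w=x\,i'-\partial\psi .
\]
With real coefficients, $\partial\psi$ vanishes and $x\,i'=\frac12\,a\circ i$. Thus $2w-i$ is in the kernel of $a_*$, which is the image of $(i\circ p[-1])_*$. As $y\circ p[-1]=0$, we find $k\in\cR_\Gamma$ with
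\begin{equation}\label{eq:key}
2w=(1+k)\,i\quad\text{in }KK^\Gamma_\R(\C,A),\qquad xk=0 .
\end{equation}

The inclusion $G\subset U_n$ defines an equivariant unitary $V_n\otimes C(G)\to V_\alpha\otimes C(G)$, so $y\,j=0$. By \eqref{eq:tri}, there is $\theta\in KK^\Gamma(A,C(G))$ with $\theta\circ i=j$. Choose a factor $N$ over which $k$ is defined and both relations \eqref{eq:key} hold. In $KK^\Gamma(\C,C(G)\otimes N)$ we then have
\[
2\,\theta\circ w=j+j\otimes k .
\]
By Lemma \ref{lem:int}, $d_N$ sends the left hand side to an even integer and the right hand side to $1$. This is a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $(\Gamma,\alpha)$ be rigid; for instance, let $\Gamma$ have a Kazhdan subgroup with infinite image. Then there are a separable type I $\Gamma$-algebra $\mathcal D$ and an equivariant automorphism $\phi$ of $\mathcal D$ such that
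\begin{enumerate}
\item $2x_{\mathcal D}=0$, so that $x_{\mathcal D}$ has lifts;
\item no lift $\rho$ of $x_{\mathcal D}$ satisfies $\phi\circ\rho=\rho\circ\phi$.
\end{enumerate}
In particular, \eqref{question} is false for $(\Gamma,\alpha)$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the projection of $\ell^2\Z$ onto $\ell^2\Z_{\ge0}$, and put
\[
\mathcal D=\{(a,\,b+f(a)\otimes\Pi);\ a\in A,\ b\in B\otimes\cK(\ell^2\Z)\}\subset A\oplus\big(B\otimes\mathcal B(\ell^2\Z)\big).
\]
This is an extension of $A$ by $B\otimes\cK(\ell^2\Z)$, equivariantly split by $s(a)=(a,f(a)\otimes\Pi)$. It is therefore of type I and $KK^\Gamma$-equivalent to $A\oplus B$. Claim (1) follows from Proposition \ref{prop:f}(1).

Let $\phi$ conjugate the second coordinate by the bilateral shift which carries $\Pi$ to $\Pi+\Pi'$, with $\Pi'$ of rank one. On the ideal, $\phi$ induces the identity in $KK^\Gamma$. The morphism $\phi\circ s$ is the orthogonal sum of $s$ and $a\mapsto(0,f(a)\otimes\Pi')$. So the class of $\phi$ on $A\oplus B$ is
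\[
\begin{pmatrix}1&0\\ f&1\end{pmatrix}.
\]
The diagonal entries $\rho^A,\rho^B$ of a lift $\rho$ of $x_{\mathcal D}$ are lifts of $x_A,x_B$. If $\rho$ commutes with $\phi$, the lower left entry of the commutation relation reads $f\circ\rho^A=\rho^B\circ f$. This contradicts Proposition \ref{prop:f}(2).
\end{proof}

\subsection{Complete answers}

\begin{cor}\label{cor:final}
\begin{enumerate}
\item Statement \eqref{question} holds for all $\Gamma$ and all $\alpha:\Gamma\to U_n$ if and only if $n\le2$.
\item If $\Gamma$ has property (T), then \eqref{question} holds if and only if $\alpha(\Gamma)$ is finite.
\item Let $\Gamma$ be an irreducible lattice in a finite product $L$ of connected noncompact simple Lie groups with trivial centre. Then \eqref{question} holds if and only if $\alpha(\Gamma)$ is finite or no simple factor of $L$ has property (T).
\end{enumerate}
\end{cor}

\begin{proof}
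\begin{enumerate}
\item The case $n\le2$ is Corollary \ref{cor:haag}. For $n\ge3$, take
\[
\Gamma=\{g\in SL_3(\Z[\sqrt{-1},1/5]);\ g^*g=1\}\subset U_3\subset U_n .
\]
The prime $5$ splits in $\Q(\sqrt{-1})$ and $SU_3$ is compact, so $\Gamma$ is a lattice in $SL_3(\Q_5)$ \cite[I.3.2]{Ma}. It is therefore infinite and has property (T) \cite{BHV}. Apply Theorem \ref{thm:nogo}.

\item Combine Corollary \ref{cor:haag} and Theorem \ref{thm:nogo}.

\item If no factor has property (T), all factors are locally isomorphic to some $SO(m,1)$ or $SU(m,1)$. Then $\Gamma$ has the Haagerup property \cite{CCJJV}, and Corollary \ref{cor:proper} applies. The case of finite image is Corollary \ref{cor:haag}.

Assume now that $L=L_1\times L_2$ with $L_1$ simple and Kazhdan, and that the closure $G$ of $\alpha(\Gamma)$ is infinite. We show that $(\Gamma,\alpha)$ is rigid. Let $H$ be a lattice in $L_1$; it has property (T). Let $X=L/\Gamma$, and let $c$ be the cocycle given by a Borel section of $L\to X$. Then $X\times G$ is isomorphic, as an $H$-space, to $(L\times G)/\Gamma$.

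By the Howe--Moore theorem \cite{HM}, an $H$-invariant function on this space is $L_1$-invariant. It thus suffices to prove that the closure $\Delta$ of the image of $\Gamma$ in $L_2\times G$ is all of $L_2\times G$. By irreducibility and compactness of $G$, the group $\Delta$ projects onto $L_2$. Its projection to $G$ is dense, so $G_1=\Delta\cap G$ is normal in $G$. Then $\Delta$ defines a homomorphism $L_2\to G/G_1$ with closed graph, hence continuous, and with dense image. Every continuous homomorphism from $L_2$ to a compact group is trivial. So $G_1=G$ and $\Delta=L_2\times G$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The group trace and the $\gamma$ element}

We end with two further consequences of Proposition \ref{prop:index}, used with $H=\Gamma$ and $X$ a point.

\begin{prop}\label{prop:tau}
Let $\Gamma$ be an infinite group with property (T).
\begin{enumerate}
\item The class $[{\bf tr}]\in\cR_\Gamma$ is not in the real span of the image of $KK^\Gamma(\C,\C)$. In particular, if $\Gamma$ has a $\gamma$ element, then $[{\bf tr}]\ne\gamma$.
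\item If $\alpha(\Gamma)$ is infinite, no unital $\Gamma$-algebra with an invariant tracial state is $\alpha$-free. In particular, $C(U_n)$ is admissible, but it is not $\alpha$-free and does not have property (KFP).
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item Suppose that $[{\bf tr}]$ is in this span. Then there are a factor $N$ and $\lambda:\Gamma\to U(N)$, with $\tr\circ\lambda={\bf tr}$, such that $[P_\lambda]\in KK^\Gamma(\C,N)$ is an integer combination of classes $(\cH_0\otimes qN,F\otimes1)$. Here $(\cH_0,F)$ is a cycle for $KK^\Gamma(\C,\C)$ and $q\in N$ is a projection.

Transport this relation to $KK^\Gamma(\C,N_\lambda)$ by Morita equivalence, and apply $\ind_{N_\lambda}$. The module $P_\lambda$ becomes $N_\lambda$, which has index $1$. For the other cycles, the Hilbert space is $\cH_0\otimes qL^2(N)$, where $g$ acts on the second factor by right multiplication by $\lambda_g^*$. This representation is contained in a multiple of the regular one. It has no invariant vector, so these cycles have index $0$, a contradiction.

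\item Let $A$ be such an algebra, and let $B$ be its weak closure in the representation defined by the trace. If $A$ is $\alpha$-free, there is a regular pair $(N,\lambda)$ for which $B\vt N$ and $B\vt P_\lambda$ have the same class in $KK^\Gamma(\C,B\vt N)$.

The first module has index $1$. An invariant vector of $L^2(B)\otimes L^2(N)$ for the second action would give a nonzero finite dimensional subrepresentation of $\ell^2\Lambda$. There is none, as $\Lambda$ is infinite. So the second module has index $0$, a contradiction.

Finally, $x$ vanishes on $C(U_n)$ because the identity function of $U_n$ trivialises $V_\alpha$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
It is asked in \cite[\S2.2]{AAS2} whether property (KFP) forces $\gamma$ to act as the unit. For a torsion free group with a $\gamma$ element one has $\gamma\,[{\bf tr}]=\gamma$, and the equality $[{\bf tr}]=\gamma$ would give a positive answer with real coefficients. Proposition \ref{prop:tau} shows that this equality fails, for instance for the torsion free subgroups of finite index in $SL_3(\Z)$. We do not settle the question itself with real coefficients.
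\end{rem}

\end{document}
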